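\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pp}{{\mathbf t}}
\newcommand{\D}{{\mathbf d}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\cf}{{\mathcal C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Basepoint maps and the geometric spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Szab\'o's geometric spectral sequence exists and is a
link invariant, by showing first that its differential commutes with a
basepoint map.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OS} found a spectral sequence leading from mod 2
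Khovanov homology to the Heegaard Floer homology of the branched double cover.
It has counterparts in gauge theory, due to Bloom \cite{Bloom} and to Kronheimer
and Mrowka \cite{KM}.

A combinatorial spectral sequence of the same shape was defined by Szab\'o
\cite{Sz}. One decorates a diagram $\DD$ by orienting the surgery arc at every
crossing. The decoration $\pp$ selects five families of faces in the cube of
resolutions, and these give a map $\D(\pp)$ whose leading term is the Khovanov
differential. Its homology is denoted by $\widehat H(\DD,\pp)$. We recall the
construction in Sections 2 and 3. In Sections 4--6 we give a new proof of the
main result of \cite{Sz}:

\begin{thm}\label{main}
For every decorated diagram we have $\D(\pp)\cdot\D(\pp)=0$. If $(\DD_1,\pp_1)$
and $(\DD_2,\pp_2)$ are decorated diagrams of the same oriented link $L$, then
$\widehat H(\DD_1,\pp_1)$ and $\widehat H(\DD_2,\pp_2)$ are isomorphic as
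$\delta$-graded vector spaces. The two spectral sequences from $Kh(L)$ to these
spaces are isomorphic as well.
\end{thm}

Most of the difficulty lies in the first assertion. Its proof in \cite{Sz} uses
two moves on configurations, nine local patterns, a list of the $3$-dimensional
configurations, and an examination of the ways in which two of the five families
can be composed. Baldwin, Hedden and Lobb \cite{BHL} later gave a formal proof of
Reidemeister invariance, which takes the existence of the chain complex as input.
We know of no earlier proof that avoids the enumeration.

Our argument uses a map $X_P$ attached to a point $P$ of the diagram. It is
multiplication by the circle through $P$, plus higher terms. This map appears in
the work of Saltz \cite{Saltz}, where it is a chain map as a consequence of
$\D\cdot\D=0$. Here the implication is reversed. We prove $\D X_P=X_P\D$ directly:
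apart from one diagram with two crossings, a single rule produces a decoration
for which there is nothing to cancel. It follows that the lowest non-zero term of
$\D\cdot\D$ would commute with multiplication by every circle. For grading
reasons this leaves only one circle with at most four chords, and there again
some decoration has no terms at all.

Several ideas are taken from earlier work. The duality, the homotopies $H_m$, the
formula for a change of decoration, and the device of testing each coefficient
with a convenient decoration are due to Szab\'o \cite{Sz}. Section 6 is a version
of the argument of \cite{BHL}. All of this is proved below. The only results we
quote concern ordinary Khovanov homology: its differential squares to zero
\cite{Kh}, and its Reidemeister maps are local \cite{BN}.

\section{Preliminary constructions}

We work over $\Z_2$. Let $\DD$ be a link diagram in the oriented sphere with $n$
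crossings. At the $m$-th crossing an arc $\gamma_m$ joins the two strands of the
$0$-resolution, and surgery along it gives the $1$-resolution. A
\emph{decoration} $\pp$ orients all these arcs, and $-\pp$ denotes the opposite
decoration. The \emph{dual arc} $\gamma_m^*$ is obtained from $\gamma_m$ by a
counter-clockwise quarter turn. It joins the two strands of the $1$-resolution.

For a resolution $I\in\{0,1\}^n$ with circles $x_1,\dots,x_s$ put
\[
V(I)=\Z_2[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2),\qquad C_\DD=\bigoplus_I V(I).
\]
The monomials are called \emph{generators}. We view a generator $a$ as a labeling
of the circles, by $x$ if the circle divides $a$ and by $1$ otherwise. Its
grading $gr(a)$ is the number of labels $1$ minus the number of labels $x$. The
crossings cut $\DD$ into \emph{segments}. Every circle is a union of segments, so
a generator labels the segments too. This lets us compare generators in different
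resolutions.

A pair $I\le J$ that differs in $k$ coordinates is a $k$-dimensional \emph{face}.
Its \emph{configuration} consists of the circles of $I$ and the corresponding $k$
oriented arcs. The circles of $I$ are the \emph{starting circles} and those of $J$
are the \emph{ending circles}. A circle that meets no arc or dual arc is
\emph{passive}, and the others are \emph{active}. If we resolve the remaining
$n-k$ crossings, the face becomes the top face $(\zero,\one)$ of a diagram with
$k$ crossings.

\begin{defn}
Let $\DD^\vee$ be the reflection of $\DD$, decorated by the reflected dual arcs.
A reflection exchanges the two resolutions of a crossing and reverses the quarter
turn. So passing to $\DD^\vee$ exchanges starting circles with ending circles, and
oriented arcs with oriented dual arcs. For a generator $a$, let $a^\vee$ be the
generator of $C_{\DD^\vee}$ with the same circles and the opposite labels. We call
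this operation \emph{duality}. In \cite{Sz} it is written $\cf\mapsto m(\cf^*)$.
\end{defn}

An arc with both ends on one circle is a \emph{chord}. Surgery along a chord
splits its circle into two \emph{halves}. Two chords of a circle are \emph{linked}
if their ends alternate. In that case they lie on opposite sides of the circle.

\begin{defn}
A linked pair $\gamma,\gamma'$ is \emph{aligned} if $\gamma'$ and $\gamma^*$ run
in the same direction between the halves of $\gamma$.
\end{defn}

Equivalently, along the oriented boundary of the disk containing $\gamma$, the
tail of $\gamma$ is followed by the tail of $\gamma'$. The other disk has the
opposite boundary orientation, so the condition is symmetric in $\gamma$ and
$\gamma'$. It is therefore also preserved by duality. Reversing one chord
exchanges aligned and non-aligned pairs. One of these two classes is called
\emph{Type $8$} in \cite{Sz}. Nothing below depends on which one it is.

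\section{The definition of $\D$}

We describe the five families in the form given in \cite[Definition 2.6]{SSS}.

\begin{defn}
A \emph{star} is the configuration of a diagram that consists of a circle with
$k\ge0$ separate Reidemeister I curls, called \emph{kinks}. Each kink has a
\emph{loop}, and the segments outside the loops form the \emph{core}. (For $k=1$
the choice of the loop is part of the data. For $k=0$ we regard the core as
active.) The starting circle and the ending circle that contain the core are
\emph{central}. There are two sorts of kinks.
\begin{itemize}
\item For a \emph{leaf}, the loop is a starting circle, and the arc joins it to
the central starting circle.
\item For a \emph{dual leaf}, the loop is an ending circle, and the dual arc joins
it to the central ending circle. The arc itself is a chord of the central starting
circle, with the loop as one of its halves.
\end{itemize}
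A leaf is \emph{inward} if its arc points from the loop to the core, and a dual
leaf is inward if its dual arc does. Otherwise the kink is \emph{outward}.

A star always carries the following labels: $1$ on the central starting circle,
$x$ on the central ending circle, $x$ on the loops of leaves, and $1$ on the loops
of dual leaves.
\end{defn}

Each of our maps is a sum of \emph{terms} $a\mapsto b$, where $a\in V(I)$ and
$b\in V(J)$ are generators that agree on the passive circles of the face $(I,J)$.
We specify terms by their active parts.

\begin{defn}
The map $\D=\D(\pp)\colon C_\DD\to C_\DD$ is the sum of all terms of the following
types.
\begin{itemize}
\item Type $A_k$, $k\ge1$: two starting circles, with $k$ arcs from the first to
the second. All labels are $1$.
\item Type $B_k$: the dual of Type $A_k$. All labels are $x$.
\item Type $C_{p,q}$, $p,q\ge1$: one starting circle, with a family of $p$ chords
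on one side and a family of $q$ chords on the other. Any two chords from different
families form a Type $8$ pair. All labels are $1$.
\item Type $D_{p,q}$: the dual of Type $C_{p,q}$. All labels are $x$.
\item Type $E$: a star with at least one kink, whose kinks are all inward or all
outward.
\end{itemize}
\end{defn}

The $1$-dimensional terms are $A_1$, $B_1$ and the stars with one kink. They add
up to the Khovanov differential $\D_1$.

We will need the ending circles of Types $A$ and $C$. In Type $A_k$ they bound the
$k$ rectangles into which the arcs cut the annulus between the starting circles.
The dual arcs form a directed cycle. In Type $C_{p,q}$ the chords of each family
are parallel and equally directed. There are $p+q-2$ ending circles that bound
rectangles between consecutive chords, and the four remaining segments form one
more. The dual arcs of each family form a directed cycle.

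\begin{defn}
Let $P$ be a point on a segment of $\DD$. The \emph{basepoint map} $X_P=X_P(\pp)$
is the sum of all stars whose core contains $P$ and whose kinks are all inward.
The stars without kinks are included. They give multiplication by the circle
through $P$.
\end{defn}

\begin{defn}
The map $H_m$ is the sum, over the edges of the cube in the $m$-th direction, of
the merges $x\otimes x\mapsto x$ and the splits $1\mapsto1\otimes1$. It does not
depend on $\pp$.
\end{defn}

\begin{lemma}\label{rules}
The maps $\D$, $X_P$ and $H_m$ obey the following rules.
\begin{itemize}
\item \emph{Label rule.} A star changes the segments of its core from $1$ to $x$.
No term changes the label of a segment in any other way.
\item \emph{Grading rule.} A $k$-dimensional term of $\D$ raises $gr$ by $k-2$.
\item \emph{Balance rule.} In Types $A$ and $C$, as many dual arcs enter each
ending circle as leave it. In Types $B$ and $D$, the same holds for arcs and
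starting circles.
\item \emph{Duality rule.} For each of the three maps, $a\mapsto b$ is a term if
and only if $b^\vee\mapsto a^\vee$ is a term for $\DD^\vee$.
\item \emph{Disconnected rule.} If $\DD$ is a disjoint union of two diagrams, then
$\D=\D\otimes1+1\otimes\D$, while $X_P$ and $H_m$ act only on the factor that
contains $P$, respectively the $m$-th crossing.
\end{itemize}
\end{lemma}

\begin{proof}
The loop of a leaf lies on the central ending circle, and the loop of a dual leaf
lies on the central starting circle. So loops keep their labels, which gives the
label rule. A star with $i$ leaves and $j$ dual leaves changes $gr$ from $1-i$ to
$j-1$. Type $A_k$ changes it from $2$ to $k$, and Type $C_{p,q}$ from $1$ to
$p+q-1$. Duality preserves these differences. The balance rule comes from the
directed cycles noted above. Duality exchanges inward leaves with inward dual
leaves, and it exchanges the two kinds of terms of $H_m$. Finally, every term has
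a connected active part.
\end{proof}

The identities in the next two sections can be checked one face at a time, and
they pass to disjoint unions. So it suffices to check them for connected diagrams,
on the coefficient from a generator $a\in V(\zero)$ to a generator $b\in V(\one)$.

\section{Dependence on the decoration}

\begin{thm}\label{relation}
Let $\pp'$ be obtained from $\pp$ by reversing $\gamma_m$, and let $T$ be either
$X_P$ or $\D$. Then
\begin{equation}\label{flip}
T(\pp)+T(\pp')=H_m\,T(\pp)+T(\pp)\,H_m .
\end{equation}
\end{thm}

The $m$-th coordinate can be raised only once, so $H_m^2=0$ and $H_mTH_m=0$. Hence
$G_m=1+H_m$ is an involution, and \eqref{flip} says that
\begin{equation}\label{conj}
T(\pp')=G_m\,T(\pp)\,G_m .
\end{equation}

\begin{proof}
{\bf The map $X_P$.} The left side of \eqref{flip} is the sum of the stars that
have $P$ on the core, a kink at $m$, and all other kinks inward. The right side is
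a sum of compositions, in either order, of a term $Z$ of $X_P$ with a term of
$H_m$. If no intermediate circle is active for both, the order can be exchanged,
so these compositions cancel in pairs.

Consider the remaining compositions in which $H_m$ is a merge. The circles
involved in the merge are labeled $x$. If it precedes $Z$, it must produce the
loop of a leaf of $Z$. If it follows $Z$, it joins a passive circle of $Z$ to the
central ending circle, either along the loop of a leaf or along the core. Merging
a circle into a loop has the same result before and after $Z$, so the first two
possibilities cancel. The third gives, once each, the stars on the left side in
which $m$ is a leaf. Dually, the splits give those in which $m$ is a dual leaf.

\smallskip
{\bf The map $\D$, when $a$ and $b$ differ on some segment.} Choose $P$ on that
segment. By the label rule, the only terms of $\D$ that enter \eqref{flip} are the
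stars with $P$ on the core. Their sum is $X_P(\pp)+X_P(-\pp)$, so the previous
case applies.

\smallskip
{\bf The map $\D$, when $a$ and $b$ agree on all segments.} Now the four segments
at a crossing have the same label. Since $\DD$ is connected, all labels are equal,
and by duality we may take them to be $1$.

Let $\cf$ and $\cf'$ be the configurations given by $\pp$ and $\pp'$, and put
$\gamma=\gamma_m$. Write $\cf-\gamma$ for the result of deleting $\gamma$, and
$\cf/\gamma$ for the result of surgery along it. Let $[\,\cdot\,]$ be $1$ on
configurations with active part of Type $A$ or $C$, and $0$ on all others. We have
to prove
\begin{equation}\label{delcon}
[\cf]+[\cf']=\epsilon_0\,[\cf/\gamma]+\epsilon_1\,[\cf-\gamma].
\end{equation}
Here $\epsilon_0=1$ exactly when $\gamma$ is a chord of $\cf$, and $\epsilon_1=1$
exactly when both ends of $\gamma$ lie on one ending circle of $\cf-\gamma$.

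For $n=1$ both sides vanish. Let $n\ge2$, so that at most one of $[\cf]$ and
$[\cf']$ is $1$. Suppose first that $\gamma$ is a chord and that one of its halves
meets no other arc. Then the left side is $0$. So is the right side, because
$\epsilon_0=\epsilon_1=1$ and the active parts of $\cf/\gamma$ and $\cf-\gamma$
are isotopic. For any other $\gamma$, equation \eqref{delcon} follows from two
equivalences.
\begin{itemize}
\item \emph{$\epsilon_0[\cf/\gamma]=1$ if and only if $\cf$ or $\cf'$ has Type $C$
with $\gamma$ alone in its family.} Both halves of $\gamma$ are active in
$\cf/\gamma$. So each condition says that $\gamma$ is a chord and that all other
arcs run between its halves in the same direction.

\item \emph{$\epsilon_1[\cf-\gamma]=1$ if and only if $\cf$ or $\cf'$ has Type
$A$, or has Type $C$ with $\gamma$ not alone in its family.} Deleting $\gamma$
from such a configuration preserves the type and lowers the number of ending
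circles by one, which gives one direction. Conversely, if
$\epsilon_1[\cf-\gamma]=1$, then $\gamma$ joins two different segments of an
ending circle of $\cf-\gamma$. In Type $A$ these segments lie on different
starting circles, so $\gamma$ is parallel to the other arcs. In Type $C$ they are
separated by all the chords of one family, so $\gamma$ is parallel to the other
family. In both cases one orientation of $\gamma$ gives the required type.
\qedhere
\end{itemize}
\end{proof}

\section{Proof of $\D(\pp)\cdot\D(\pp)=0$}

Both theorems of this section are proved by induction on $n$, using the following
observation.

\begin{lemma}\label{ind}
Let $\Omega$ be $\D X_P+X_P\D$ or $\D\cdot\D$, and suppose that $\Omega=0$ for all
diagrams with fewer than $n$ crossings. For a diagram with $n$ crossings, the only
possibly non-zero component of $\Omega$ is $V(\zero)\to V(\one)$, and it does not
depend on the decoration.
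\end{lemma}

\begin{proof}
The components on proper faces vanish by hypothesis. Hence
$H_m\Omega=\Omega H_m=0$, and \eqref{conj} gives
$\Omega(\pp')=G_m\Omega(\pp)G_m=\Omega(\pp)$.
\end{proof}

The coefficient of $\Omega$ from $a$ to $b$ counts \emph{factorizations} of
$a\mapsto b$ into two terms. By the lemma we may choose the decoration after $a$
and $b$ are given.

\begin{thm}\label{commute}
For every decorated diagram and every $P$ we have $\D X_P=X_P\D$.
\end{thm}

\begin{proof}
For $n=0$ we have $\D=0$. For $n=1$ the claim is that the Khovanov merge and split
maps commute with multiplication by the circle through $P$, which is clear.

Let $\DD$ be connected with $n\ge2$, and fix generators $a\in V(\zero)$ and
$b\in V(\one)$. A factorization consists of a term $Y$ of $\D$ and a term $Z$ of
$X_P$, in either order. By the label rule we may assume that $P$ is labeled $1$ in
$a$ and $x$ in $b$, and that no segment goes from $x$ to $1$.

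\smallskip
{\bf The configuration is a linked pair $\gamma,\gamma'$.} Choose an aligned
decoration. If $Z$ has no kink, then $Y$ is $C_{1,1}$ and comes first, or is
$D_{1,1}$ and comes second. Both of these occur if the pair has Type $8$, and
otherwise neither does.

In the other factorizations we split along one chord, say $\gamma$, and merge
along the other. The two halves are labeled $1$ and $x$ in some order. Let $w$ be
the half that contains $P$. If $w$ is labeled $x$, then $Z$ is the split, and this
requires $\gamma^*$ to point to $w$. If $w$ is labeled $1$, then $Z$ is the merge,
and this requires $\gamma'$ to point to $w$. The pair is aligned, so again both
occur or neither does.

\smallskip
{\bf All other configurations.} By duality we may assume that
\begin{equation}\label{wlog}
\#\{\text{circles labeled $1$ in $a$}\}\le
\#\{\text{circles labeled $x$ in $b$}\}.
\end{equation}
Orient each arc $\gamma$ as follows.
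\begin{enumerate}
\item[(i)] If the ends of $\gamma$ have different labels in $a$, then $\gamma$
points to the end labeled $x$.
\item[(ii)] If the ends of $\gamma^*$ have different labels in $b$, then
$\gamma^*$ points to the end labeled $1$.
\item[(iii)] If neither applies and $\gamma$ is a chord of the starting circle
through $P$, then $\gamma^*$ points away from the half that contains $P$.
\end{enumerate}
Any remaining arcs are oriented arbitrarily. Rules (i) and (ii) never apply at the
same crossing, since one of its four segments would then go from $x$ to $1$.

We show that this decoration admits no factorization. Suppose that $Y$ and $Z$
form one. The core of a star among them is labeled $1$ in $a$ and $x$ in $b$, and
a star does not change its own loops. So (i), for leaves, and (ii), for dual
leaves, give:
\begin{equation}\label{out}
\text{A kink whose loop is not changed by the other factor is outward.}
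\end{equation}

Suppose that $Y$ has Type $A$, $B$, $C$ or $D$. It changes no labels, so by
\eqref{out} the star $Z$ has no kinks, and $Y$ uses all $n$ arcs. If $Y$ comes
first, it has Type $A$ or $C$, and the ending circle through $P$ is the only one
labeled $x$ in $b$. By (ii), every dual arc between this circle and another one
leaves it. By the balance rule there are no such dual arcs, so there is just one
ending circle. Then $Y$ is $A_1$ or $C_{1,1}$, and both have been excluded. If $Y$
comes second, the dual argument with (i) leads to $B_1$ or $D_{1,1}$, which have
been excluded as well.

So both factors are stars. Call the first $S_1$ and the second $S_2$, and let $w$
be the central starting circle of $S_2$. Since $\DD$ is connected, every circle of
the intermediate resolution is active for one of the two stars, and some circle
$u$ is active for both.

We claim that $w$ is active for $S_1$. Otherwise $a$ has at least two circles
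labeled $1$. Moreover $u\ne w$, so $u$ is labeled $x$ and is the central ending
circle of $S_1$. The passive circles of $S_2$ are then loops of dual leaves of
$S_1$. So $b$ has only one circle labeled $x$, contrary to \eqref{wlog}.

As $w$ is labeled $1$, it is therefore the loop of a dual leaf of $S_1$. Let
$\gamma$ be the arc of this kink. The point $P$ lies on the core of $S_1$ or on
$w$, so $\gamma$ is a chord of the starting circle through $P$.
\begin{itemize}
\item If $Z=S_1$, then $P$ is not on $w$, and the core end of $\gamma^*$ is
labeled $x$ in $b$. Whichever of (ii) and (iii) applies, $\gamma^*$ points to $w$.
So $Z$ has an outward kink, a contradiction.

\item If $Z=S_2$, then $Z$ has no dual leaves by \eqref{out}, because their loops
would be labeled $1$ throughout. So the core of $Z$ is all of $w$, and both ends
of $\gamma^*$ are labeled $x$ in $b$. By (iii), $\gamma^*$ points away from $w$.
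Thus this kink of $Y$ is inward, and hence so are all kinks of $Y$. Since $Z$
changes only $w$, \eqref{out} shows that $Y$ has no other kink. Then $Y$ changes
only the other half $w'$ of $\gamma$, and \eqref{out} shows that $w'$ is the only
possible loop of $Z$. So the configuration is $\gamma$ alone or a linked pair, and
both have been excluded. \qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{dd}
For every decorated diagram we have $\D\cdot\D=0$.
\end{thm}

\begin{proof}
Put $\Omega=\D\cdot\D$. For $n\le2$ we have $\Omega=\D_1\cdot\D_1=0$. Let $\DD$ be
connected with $n\ge3$, with starting circles $x_1,\dots,x_s$ and ending circles
$y_1,\dots,y_e$, and suppose that $\Omega\ne0$.

By Theorem \ref{commute}, $\Omega$ commutes with every $X_P$. By Lemma \ref{ind}
it goes from $V(\zero)$ to $V(\one)$, so it composes to zero with every star that
has a kink. If $x(P)$ and $y(P)$ are the starting and ending circles through $P$,
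we get
\[
\Omega\big(x(P)\,a\big)=y(P)\,\Omega(a)\qquad\text{for all }a\in V(\zero).
\]
So $\Omega$ is determined by $v=\Omega(1)$, and $v\ne0$. The element
$y(P)v=\Omega(x(P))$ does not change as $P$ moves along a starting circle or an
ending circle. Since $\DD$ is connected, $y_1v=\dots=y_ev$. Hence
$y_iy_jv=y_i^2v=0$, and no monomial of $v$ omits two variables. Therefore $gr(v)$
is $-e$ or $2-e$.

On the other hand $gr(v)=s+n-4\ge0$ by the grading rule. So every monomial of $v$
omits exactly one variable, and
\[
n+s+e=6 .
\]
In particular $s=1$ or $e=1$. Replacing $\DD$ by its dual if necessary, we assume
$s=1$. For a suitable $j$ we then have
\[
\Omega(x_1)=y_jv=y_1\cdots y_e .
\]

The configuration is a circle with three chords, or with four chords and one
ending circle. Form a graph by joining linked chords. It is bipartite. It is not a
$4$-cycle, since that gives three ending circles as in $C_{2,2}$. So it is a
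forest, and we can orient the chords one at a time so that no linked pair has Type
$8$. We use this decoration.

In a factorization of $x_1\mapsto y_1\cdots y_e$ all labels are $x$, so both
factors have Type $B$ or $D$. Among these types only $B_1$ and $D_{1,1}$ have a
single active starting circle, and $D_{1,1}$ is a Type $8$ pair. So the first
factor is a split along one chord $\gamma$. The chords linked with $\gamma$ all
form pairs of the same class with it, so they run between its halves in the same
direction. By the balance rule for the second factor, there are no such chords.

The second factor has a connected active part, so it lies on one half of $\gamma$.
It has at least two arcs, and is therefore $D_{1,1}$. The split did not affect the
sides of its two chords or the cyclic order of their ends, so they form a Type $8$
pair on $x_1$. This contradicts the choice of decoration.
\end{proof}

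\section{The spectral sequence}

Let $\DD$ be oriented, with $n^+$ positive and $n^-$ negative crossings. A
generator $a\in V(I)$ has the gradings
\[
h(a)=|I|-n^-,\qquad \delta(a)=gr(a)-|I|+n^+,
\]
and its quantum grading is $\delta+2h$. A $k$-dimensional term of $\D$ raises $h$
by $k$ and lowers $\delta$ by $2$. So
$\widehat C(\DD,\pp)=(C_\DD,\D(\pp))$ is a $\delta$-graded complex filtered by
$h$. Its spectral sequence has $E^2=Kh(\DD)$ and converges to its homology
$\widehat H(\DD,\pp)$.

Call a filtered chain map an \emph{equivalence} if it preserves $\delta$ and
induces an isomorphism on $E^2$. The filtrations are finite, so an equivalence
induces isomorphisms on all later pages and on $\widehat H$. The map $H_m$ raises
both $gr$ and $|I|$ by one. By \eqref{conj}, $G_m$ is thus an equivalence from
$\widehat C(\DD,\pp)$ to $\widehat C(\DD,\pp')$. From now on we omit the
decoration.

Suppose that $\DD'$ is obtained from $\DD$ by an oriented saddle move. These
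diagrams are the $0$- and $1$-resolutions of an extra crossing. Theorem \ref{dd},
applied to the diagram with that crossing, shows that the terms which raise the
extra coordinate form a chain map $\widehat C(\DD)\to\widehat C(\DD')$. This
\emph{saddle map} is filtered and lowers $\delta$ by one. Its leading term is the
saddle map of the Khovanov complex.

We use the invariance of Khovanov homology in the following form
\cite[Theorems 1 and 2]{BN}. If two oriented tangle diagrams in a disk are related
by Reidemeister moves, then their formal Khovanov complexes are homotopy
equivalent, preserving both gradings. Extending by the identity outside the disk
gives a homotopy equivalence $\rho$ of Khovanov complexes for every completion to
a link diagram. These maps commute with saddle maps performed outside the disk,
and have the form $1\otimes\rho$ on a disjoint union.

\begin{lemma}\label{insert}
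Let $\DD'$ be obtained from $\DD$ by replacing $r$ parallel strands in a small
rectangle with a diagram $\mathcal T$ of a tangle isotopic to them. Then there is
an equivalence $\widehat C(\DD)\to\widehat C(\DD')$.
\end{lemma}

\begin{proof}
Close up $\mathcal T$ like a braid. This gives a diagram $\UU$ of the
$r$-component unlink. Place it beside the rectangle, disjoint from $\DD$, with the
closing arcs facing the strands. Join each strand to its closing arc by a saddle,
starting with the nearest pair. These $r$ oriented saddles avoid $\mathcal T$ and
turn $\DD\sqcup\UU$ into $\DD'$, up to planar isotopy. They give a filtered chain
map
\[
S\colon\widehat C(\DD)\otimes\widehat C(\UU)\longrightarrow\widehat C(\DD')
\]
that lowers $\delta$ by $r$.

Let $\UU_0$ and $S_0$ be defined in the same way, with parallel strands in place
of $\mathcal T$. On Khovanov homology we have $S\circ(1\otimes\rho)=\rho\circ S_0$.
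Also $S_0(z\otimes1)=z$, since merging a circle labeled $1$ into a strand is the
identity. So the class $\theta=\rho(1)\in Kh(\UU)$, which has $h=0$ and
$\delta=r$, satisfies
\[
S(z\otimes\theta)=\rho(z)\qquad\text{for all }z\in Kh(\DD).
\]

The space $Kh(\UU)\cong Kh(\UU_0)$ is supported in $h=0$, so the spectral sequence
of $\UU$ collapses at $E^2$. Hence there is a cycle $\zeta\in\widehat C(\UU)$ with
$\delta=r$, supported in $h\ge0$, whose part in $h=0$ represents $\theta$. The
filtered chain map $z\mapsto S(z\otimes\zeta)$ preserves $\delta$ and induces the
isomorphism $\rho$ on $E^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Theorem \ref{dd}, and the maps $G_m$ take care of the
decorations. The first and second Reidemeister moves are instances of Lemma
\ref{insert}, with $r=1$ and $r=2$. The third move replaces a $3$-braid word
$\beta$ by a word $\beta'$ for the same braid. Inserting $\beta^{-1}\beta'$ after
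$\beta$ gives the same diagram as inserting $\beta\beta^{-1}$ before $\beta'$. By
Lemma \ref{insert}, both complexes have an equivalence to the complex of this
diagram. So the complexes of any two decorated diagrams of $L$ are joined by a
chain of equivalences.
\end{proof}

\section{Further constructions}

The proof also covers the reduced theory of \cite{Sz}. Fix a point $P$, and take
the subcomplex spanned by the generators in which $P$ is labeled $x$. By the label
rule it is preserved by the maps $G_m$ and by the saddle maps. On the sphere,
Reidemeister moves can be made away from $P$, and then $\rho$ restricts to a
homotopy equivalence of reduced Khovanov complexes. So Section 6 applies to this
subcomplex without change.

Finally, we never used which class of linked pairs is Type $8$. Theorem \ref{main}
therefore remains true if Types $C$ and $D$ are defined by the other class, while
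Types $A$, $B$ and $E$ are left as they are.

\end{document}
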